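\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\ee}{{\bf e}}
\newcommand{\bb}{{\bf b}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\begin{center}
{\Large Eternal Acceleration, Photon Scattering and a Dynamical Speed of
Light}
\vskip 0.3 true in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Future horizons obstruct the definition of scattering observables in an
accelerating universe. A growing speed of light has been proposed as a
remedy, on the basis of a prescribed law $c(t)$ in a homogeneous spacetime.
We prove that the horizon for light can be removed dynamically and without
any symmetry, in a generally covariant bimetric theory. For an explicit
range of couplings, all sufficiently small perturbations of an accelerating
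universe evolve, under the full nonlinear equations, into future complete
spacetimes which accelerate forever and in which every observer can receive
light from every event. Power-law quintessence and asymptotically de Sitter
expansion are both included. For localized perturbations, the
self-gravitating electromagnetic field converges to a free Maxwell field on
Minkowski spacetime, and the photon wave operator is complete and canonical.
\end{abstract}

\section{\bf Introduction}

It has been known since 2001 that a universe dominated forever by
quintessence with constant $w<-1/3$, or by a cosmological constant, presents
a difficulty for theories whose observables are S-matrix
elements~\cite{HKS,Fischler,Witten}. Such a universe has a future horizon.
Radiation travels only a finite comoving distance, and no observer can
collect the final state~\cite{Bousso}. An S-matrix can be defined on a fixed
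de Sitter ($dS$) background~\cite{dSS}, but it is not accessible to a single
observer.

Eternal acceleration is compatible with the absence of a horizon if the
acceleration dies away~\cite{Boya}, as in the open universes of
ref.~\cite{ATW}. Horizons have also recently been excluded in a large class
of compactifications~\cite{Tonioni}. However, in an FRW universe with a
single light cone, a deceleration parameter that tends to a negative limit
always produces a horizon.

Moffat~\cite{Moffat01} proposed to escape this conclusion by means of a
varying speed of light (VSL)~\cite{VSL}. He postulated $c\propto a^n$ in a
preferred frame, and found that $\int c\,dt/a$ diverges for large enough
$n$. In that scheme there is only one metric, and $c(t)$ can be absorbed
into its time coordinate~\cite{Ellis}. The integral then diverges precisely
when the expansion does not accelerate in the proper time of that metric. A
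covariant setting is provided by the bimetric theory of Clayton and
Moffat~\cite{Clayton}, and the horizon question was taken up there in
ref.~\cite{Moffat02}, which is the closest earlier work. The law
$c\propto a^n$ was again assumed, and the horizon was found to be absent in
a frame in which the universe decelerates. Both discussions are restricted
to FRW spacetimes, and neither constructs asymptotic states. Inhomogeneous
VSL solutions have been studied as formal series near the initial
singularity~\cite{Trachilis}.

A horizon is a property of the infinite future, so its removal has to
survive perturbations for an infinite time. With a single light cone, the
nonlinear stability of accelerated expansion was proved by
Friedrich~\cite{Friedrich} and Ringstr\"om~\cite{Ringstrom}, and for the
Einstein-scalar-Maxwell system by Svedberg and by Luo and
Isenberg~\cite{Luo}. In all of these spacetimes waves have only a finite
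conformal time in which to interact. When the horizon is removed, light
propagates for an infinite conformal time through inhomogeneities that
freeze and never decay. It also acts back on the field that sets its speed,
through a coupling that grows without bound.

In the following, we shall prove that horizon removal is nevertheless
nonlinearly stable, while the deceleration parameter tends to a negative
constant. We shall then show that light has free asymptotic states. We know
of no earlier result of either kind for a VSL cosmology.

\section{\bf Covariant Varying Speed of Light Model}

We set $8\pi G$ and the speed of gravitational waves equal to one, use the
signature $(-+++)$, and take the action
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\Bigl[\frac12R-\frac12(\nabla\phi)^2-V(\phi)\Bigr]
-\frac14\int d^4x\sqrt{-\hat g}\,\hat F^{\mu\nu}F_{\mu\nu},
\end{equation}
where the indices of $\hat F^{\mu\nu}$ are raised with
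\begin{equation}
\hat g_{\mu\nu}=g_{\mu\nu}-B(\phi)\,\partial_\mu\phi\,\partial_\nu\phi .
\end{equation}
This is the disformal metric of refs.~\cite{Bekenstein,Clayton}, coupled to
radiation as in ref.~\cite{Brax}. Clocks and observers are test bodies
moving in $g$, so the acceleration of $g$ is the one that they measure.

It is convenient to trade $V$ and $B$ for two functions $\epsilon(\sigma)>0$
and $c(\sigma)\geq1$ of a redefined field $\sigma$:
\begin{equation}
d\phi=\sqrt{2\epsilon}\,d\sigma,\quad H'=-\epsilon H,\quad
V=(3-\epsilon)H^2,\quad B=\frac{c^2-1}{2\epsilon H^2}.
\end{equation}
This is the Hamilton-Jacobi form of the potential~\cite{Salopek}. The field
equations have the spatially flat solution $a=e^\sigma$,
$\dot\sigma=H(\sigma)$, $F=0$, with
\begin{equation}\label{frw}
g=-dt^2+a^2dx^2,\qquad \hat g=-c^2dt^2+a^2dx^2 .
\end{equation}
Its deceleration parameter is $\epsilon-1$. The speed of light is the ratio
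of the openings of two cones, and cannot be transformed away. The horizon
integral is
\begin{equation}\label{I}
I=\int^\infty\frac{c\,dt}{a}=\int_0^\infty\omega\,d\sigma,\qquad
\omega=c\,\theta,\qquad \theta=\frac{e^{-\sigma}}{H}.
\end{equation}

We shall assume that, on $\sigma\geq-1$, all derivatives of positive order
of $\ln\epsilon$ and $\ln c$ are bounded, that $\sup\epsilon<1$, and that
\begin{equation}\label{limits}
\epsilon\to1-n_*,\qquad \epsilon'/\epsilon\to-\kappa,\qquad c'/c\to n
\end{equation}
as $\sigma\to\infty$, with $0\leq\kappa<1$. Then $0<n_*\leq1$, and $I$
diverges for $n>n_*$ and converges for $n<n_*$. We define
\begin{equation}
n_+=\min\Bigl\{\frac{3n_*}{2},\ \frac{2+4n_*-\kappa}{5}\Bigr\},
\end{equation}
which is always larger than $n_*$.

By {\it data of size} $\delta_0$ we mean initial data on $\mathbb R^3$ that
satisfy the constraints, and whose difference from the data of (\ref{frw})
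at $a=1$ lies in every Sobolev space and has $H^{k+1}$ norm at most
$\delta_0$. No symmetry is imposed.

\medskip\noindent
{\bf Theorem.} {\it Let $n<n_+$. There are $k$ and $\delta_0>0$ such that
all data of size $\delta_0$ evolve under the field equations of
(\ref{action}) into a smooth solution with the following properties.
\begin{enumerate}
\item[(i)] The metric $g$ is future causally geodesically complete. There is
a common time function for $g$ and $\hat g$. The local deceleration
parameter of its slices is negative everywhere and tends uniformly to
$-n_*$.
\item[(ii)] If $I=\infty$, every event lies in the $\hat g$-past of every
observer, that is, of every future inextendible $g$-timelike curve. If
$I<\infty$, every observer has a future horizon.
\item[(iii)] Let $I=\infty$, let the perturbation be supported in
$|x|\leq r_0$, and let $\delta_0$ be small in terms of $r_0$. Then the
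electromagnetic field converges in $L^2$, in comoving coordinates, to a
solution of the free Maxwell equations on Minkowski spacetime. For
Maxwell's equations on the resulting metric $\hat g$, the map from finite
energy initial data to outgoing free data is a bounded bijection that
preserves the canonical brackets.
\end{enumerate}
For data with $F=0$, statements (i) and (ii) hold for all $n$.}
\medskip

Such data are plentiful. For example, take $\sigma=0$, any small compactly
supported perturbation $h_{ij}$ of the flat metric, extrinsic curvature
$H(0)h_{ij}$, zero electric field, and any small compactly supported
divergence-free magnetic field. The momentum and Gauss constraints hold
identically. The Hamiltonian constraint is solved pointwise for $\dot\sigma$
by the implicit function theorem.

\section{\bf Inhomogeneous Field Equations}

We use a time coordinate $s\geq0$ that counts the e-folds of the background.
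The functions $\epsilon,H,c,\theta,\omega$ are evaluated at $s$ unless we
indicate otherwise. The conformal times of gravity and of light are given by
$d\tau=\theta\,ds$ and $d\eta=\omega\,ds$, with $\eta(0)=0$. We write
\begin{equation}
g=e^{2s}\bar g,\qquad
\bar g=-N^2d\tau^2+h_{ij}(dx^i+\beta^id\tau)(dx^j+\beta^jd\tau),\qquad
\sigma=s+\psi,
\end{equation}
and put $D_\mu=(\partial_s,\theta\partial_i)$. Let ${\bf E},{\bf B}$ be the
components of $F$ in the coordinates $(\eta,x)$. Our unknowns are
\begin{gather}
u=(N-1,\beta,h-1),\quad p=\partial_s\psi,\quad v=\theta\nabla\psi,\quad
f=(\ee,\bb)=\lambda({\bf E},{\bf B}),\nonumber\\
X=(p,v,f),\qquad U=(u,Du,\psi,X),
\end{gather}
where $\lambda^2=\omega/J$ and $J=2\epsilon e^{3s}H$. The background is
$U=0$. We shall also need
\begin{equation}
Z=(N-1,\beta,\psi,p,cv,cf),\qquad \Omega=\max(1,\omega).
\end{equation}
A function of $s$ and of further variables will be called {\it regular} if
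it is bounded, together with each of its derivatives, for $s\geq0$ and for
the other variables near zero. By our assumptions $\theta$, $1/c$, the
logarithmic derivatives of $\theta,c,\lambda,J$, and ratios such as
$\epsilon(s+\psi)/\epsilon(s)$ are regular. We denote by $O(Z)$ any regular
function of $(h-1,Z)$ that vanishes at $Z=0$.

The rescaled light metric $\gamma=e^{-2s}\hat g$ is
\begin{equation}\label{gamma}
\gamma=-\frac{N^2}{c^2}d\eta^2
+h_{ij}\Bigl(dx^i+\frac{\beta^i}{c}d\eta\Bigr)
\Bigl(dx^j+\frac{\beta^j}{c}d\eta\Bigr)
-Q\bigl[(1+p)d\eta+cv_idx^i\bigr]^2,
\end{equation}
where $Q=(c(\sigma)^2-1)H^2/(c^2H(\sigma)^2)$ is regular and equals
$1-c^{-2}$ at $\psi=0$. Hence $\gamma=-d\eta^2+h+O(Z)$. The scalar and
Maxwell actions add up to $\int J\cL\,ds\,d^3x$, with
\begin{equation}
\cL=-\frac{\epsilon(\sigma)}{2\epsilon}\mathfrak g^{\mu\nu}
D_\mu\sigma D_\nu\sigma-\frac{\sqrt{-\bar g}\,V(\sigma)}{2\epsilon H^2}
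+\frac12\Bigl(\sqrt h\,h^{ij}\ee_i\ee_j-\frac{h_{ij}\bb^i\bb^j}{\sqrt h}\Bigr)
+\cL^{\rm int}.
\end{equation}
Here $\mathfrak g^{\mu\nu}=\sqrt{-\bar g}\,\bar g^{\mu\nu}$ in the
coordinates $(\tau,x)$, and $\cL^{\rm int}$ is a quadratic form in $f$ with
coefficients $O(Z)$. A derivative with respect to $v$ produces a factor $c$,
and we included $cf$ in $Z$ to absorb it. The Hessian of $\cL^{\rm int}$
with respect to $X$ is therefore $O(Z)$. The matter equations are
\begin{equation}\label{matter}
\begin{aligned}
\partial_s\cL_p+\theta\nabla\cdot\cL_v&=\cL_\psi-(J'/J)\cL_p, &
\partial_sv-\theta\nabla p&=(\theta'/\theta)v,\\
\partial_s\cL_\ee+\omega\nabla\times\cL_\bb&=(\lambda'/\lambda)\cL_\ee, &
\partial_s\bb+\omega\nabla\times\ee&=(\lambda'/\lambda)\bb,
\end{aligned}
\end{equation}
together with $\partial_s\psi=p$; subscripts on $\cL$ denote partial
derivatives. The potential enters only through
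$V'(\sigma)/(2\epsilon H^2)$, which is regular even if $\epsilon\to0$. These
equations preserve the relations $v=\theta\nabla\psi$ and
$\nabla\cdot\bb=\nabla\cdot\cL_\ee=0$.

The slices must remain spacelike for a cone that opens without limit. To
ensure this, we choose a gauge that drives them towards the level sets of
$\sigma$ (compare the use of a scalar clock in ref.~\cite{Beyer}). With
$\ell=\ln(NH(\sigma)/H)$ we impose
\begin{equation}\label{gauge}
D_\mu\mathfrak g^{\mu0}=\zeta\,\mathfrak g^{00},\qquad
D_\mu\mathfrak g^{\mu i}=-2\mathfrak g^{0i},\qquad
\zeta=(10-\epsilon)\ell+(12-\epsilon')\psi .
\end{equation}
This is a generalized harmonic gauge whose source functions contain no
derivatives. At $s=0$ we set $N=1$, $\beta=0$, and fix their time
derivatives by (\ref{gauge}). After multiplication by $\theta^2$, the
reduced Einstein equations take the form
\begin{equation}\label{einstein}
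\bar g^{\mu\nu}D_\mu D_\nu u=\Phi_1(u,Du,\psi,p,v)+\Phi_2(u,\psi,p,cv)[f,f],
\end{equation}
with $\Phi_1,\Phi_2$ regular and $\Phi_1(0)=0$. Indeed, the conformal factor
enters through $D_\mu s=\delta^0_\mu$, the scalar sources are
$2\epsilon(\sigma)D_\mu\sigma D_\nu\sigma+V(\sigma)H^{-2}\bar g_{\mu\nu}$,
and the Maxwell source is a regular quadratic form in $f$ times
$\theta e^{-2s}J=2\epsilon$. As a first order system for $(u,D_0u,D_iu)$,
eq.~(\ref{einstein}) is symmetrized by
${\rm diag}(1,-\bar g^{00},\bar g^{ij})$.

Maxwell's equations contain second derivatives of $\sigma$. This causes no
loss of derivatives, because (\ref{matter}) comes from a first order
Lagrangian. Put $X_1=(p,\ee)$, $X_2=(v,\bb)$ and
$\cD^i\partial_iX_1=(\theta\nabla p,-\omega\nabla\times\ee)$, and let
$\cL_{11},\ldots,\cL_{22}$ be the blocks of the Hessian. We eliminate
$\partial_sX_2$ from the left-hand pair of (\ref{matter}) and multiply the
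right-hand pair by $-\cL_{22}$. The terms containing derivatives of $U$ are
then
\begin{equation}\label{sym}
\begin{pmatrix}\cL_{11}&0\\0&-\cL_{22}\end{pmatrix}
\partial_s\begin{pmatrix}X_1\\X_2\end{pmatrix}
+\begin{pmatrix}\cL_{12}\cD^i+\cD^{iT}\cL_{21}&\cD^{iT}\cL_{22}\\
\cL_{22}\cD^i&0\end{pmatrix}
\partial_i\begin{pmatrix}X_1\\X_2\end{pmatrix}.
\end{equation}
Thus the whole system is symmetric hyperbolic when $U$ and $Z$ are small.
Its symmetrizer is $A=A_0+A_1$. The part $A_1=O(Z)$ comes from
$\cL^{\rm int}$, while $A_0(u,\psi)$ is regular and equals $1$ at $U=0$.

Such a system has a unique local smooth solution. The solution continues as
long as its $H^k$ norm, $k\geq3$, stays finite and $U$ stays in a compact
part of the region of hyperbolicity~\cite{Kato,Taylor}. The matter equations
and the covariance of (\ref{action}) imply that the total stress tensor is
conserved. By the usual argument~\cite{Ringstrom}, the violation of
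(\ref{gauge}) then obeys a homogeneous wave equation with vanishing data, so
we obtain a solution of the full field equations.

Let us now separate the large terms. We regard $\ee$ as a one-form and $\bb$
as a two-form, and let $\cC(\ee,\bb)=(d_h^*\bb,-d\ee)$ be the Maxwell
operator of the metric $h$, extended by zero to the other components of $U$.
On $f$ the matrix $A_0$ gives the $L^2$ product of $h$, so $A_0\cC$ is
antisymmetric. The system can be written as
\begin{equation}\label{system}
\partial_sU=\omega\,\cC U+\theta M_0^i(u,\psi)\partial_iU+G(U)
+M_1^i\partial_iX+\Gamma X .
\end{equation}
The first three terms are what remains when $\cL^{\rm int}$ and $\Phi_2$ are
omitted. In them $M_0^i$ and $G$ are regular, $M_0^i$ has no entries in the
rows or columns of $f$, $G(0)=0$, and the $v$ and $f$ components of $G$
contain a factor $X$. In the last two terms $M_1^i=\omega\,O(Z)$, and
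$\Gamma$ is a sum of regular functions of $(U,Z)$, each multiplied by a
component of
\begin{equation}\label{list}
U,\qquad Z,\qquad \omega Z\otimes\nabla h,\qquad \omega\nabla N
\quad\hbox{or}\quad\omega\nabla\beta .
\end{equation}
To verify this, note that $\cL^{\rm int}$ adds $O(Z)$ and $\omega\,O(Z)$ to
the two matrices in (\ref{sym}). The column of $A_1$ that multiplies
$\partial_sp$ contains a factor $f$. Hence $A_1$, acting on the first three
terms of (\ref{system}), gives terms of the stated form. The other
contributions of $\cL^{\rm int}$ and $\Phi_2$ are at least quadratic and
contain a factor $X$. Among them, a factor $\omega$ occurs only when a
spatial derivative falls on $h$, $N$, $\beta$ or $\psi$. In the first case
the coefficient is still $O(Z)$, and in the last we use
$\omega\nabla\psi=cv$.

Finally, we record another form of Maxwell's equations. Let
${\bf D}=\cL_\ee/\lambda$, ${\bf H}=-\cL_\bb/\lambda$ and
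$\Psi=({\bf D},{\bf B})$. A Legendre transformation gives
$({\bf E},{\bf H})=(1+\chi)\Psi$, where the symmetric matrix $\chi$ is a
smooth function of $\gamma_{\mu\nu}$ that vanishes for the Minkowski metric.
Both parts of $\Psi$ are divergence-free, and
\begin{equation}\label{maxwell}
\partial_\eta\Psi=\cC_0(1+\chi)\Psi,\qquad
\frac{d}{ds}\langle\Psi,(1+\chi)\Psi\rangle
=\langle\Psi,(\partial_s\chi)\Psi\rangle .
\end{equation}
Here $\cC_0({\bf E},{\bf H})=(\nabla\times{\bf H},-\nabla\times{\bf E})$,
and $\langle\,,\rangle$ is the flat $L^2$ product.

\section{\bf Nonlinear Stability and Future Horizons}

We shall let a high Sobolev norm grow at a rate independent of its order,
prove decay in $L^2$, and interpolate between the two. This strategy is
taken from work on stable big bang formation~\cite{FRS}.

Put $\tilde n=\max(0,n-n_*)$ and $n_\lambda=1+n_*-(\kappa+n)/2$. Up to
factors $e^{o(s)}$, we have $\theta\sim e^{-n_*s}$, $c\sim e^{ns}$,
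$\Omega\sim e^{\tilde ns}$ and $\lambda\sim e^{-n_\lambda s}$. The condition
$n<n_+$ allows us to choose $\alpha$ and $\iota>0$ with
\begin{equation}\label{alpha}
n+\tilde n+10\iota<\alpha<\min(2n_*,n_\lambda)-10\iota .
\end{equation}
Let $G_0(s)$ be the linear part of $G$ at $U=0$, and
$C_*=1+\sup_s\|G_0\|$. We fix an even $k\geq8$ with
$7(C_*+\alpha)/k\leq\iota$, and write $\cE=\|U\|_{H^k}$. Constants $C$ may
depend on these choices, but not on the quantities $\delta$ and $T$
introduced next.

Suppose that, on an interval $[0,T)$ and for a small $\delta$,
\begin{equation}\label{boot}
\begin{gathered}
\cE\leq\delta e^{C_*s},\qquad
\|(\beta,\partial_s\beta)\|_{L^2}\leq\delta e^{-\alpha s/2},\\
\|(N-1,\partial_sN,\partial_sh,\psi,X)\|_{L^2}\leq\delta e^{-\alpha s}.
\end{gathered}
\end{equation}
By interpolation, the two $L^2$ bounds hold in $H^7$ with an extra factor
$Ce^{\iota s}$. Integrating $\partial_sh$ and using (\ref{alpha}), we get
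\begin{equation}\label{low}
\|h-1\|_{H^7}+\|U\|_{H^6}\leq C\delta,\qquad
\Omega\|Z\|_{H^7}+\Omega c\|X\|_{H^7}\leq C\delta e^{-\iota s}.
\end{equation}
We shall repeatedly use the Moser inequality~\cite{Taylor},
\begin{equation}\label{moser}
\|\partial^{a_1}Y_1\cdots\partial^{a_j}Y_j\|_{L^2}\leq
C\sum_i\|Y_i\|_{H^m}\prod_{l\neq i}\|Y_l\|_{L^\infty},\qquad
\sum_i|a_i|\leq m,
\end{equation}
and its consequence for composite functions. Since $\|Z\|_{H^k}$ and
$\omega\|\nabla u\|_{H^k}$ are at most $Cc\,\cE$, the list (\ref{list})
gives
\begin{equation}\label{coeff}
\|(M_1,\Gamma)\|_{H^5}\leq C\delta,\qquad
\|(M_1,\Gamma)\|_{H^k}\leq C\Omega c\,\cE .
\end{equation}
From (\ref{system}) and the equation for $v$ in (\ref{matter}) we then find
\begin{equation}\label{dt}
\|\partial_sf\|_{H^4}\leq C\Omega\|X\|_{H^5},\qquad
\|\partial_s(U,Z)\|_{H^4}\leq C\delta .
\end{equation}

\medskip\noindent{\it The high norm.}
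Ordinary derivatives cannot be used to estimate $\cE$. Their commutator with
$\omega\cC$ is of size $\omega\nabla h$, which can grow exponentially. We
use instead $\cP=(1+\Delta_h)^{k/2}$, where $\Delta_h$ is the Hodge
Laplacian of $h$ and all components of $U$ other than $f$ are treated as
scalars. This operator commutes exactly with $\cC$ and has a scalar
principal symbol. It differs from its flat counterpart by terms that contain
at least one factor $h-1$, possibly differentiated, and at most $k$
derivatives in all. By (\ref{moser}), the $L^2$ norm of $W=\cP U$ is
therefore equivalent to $\cE$. We have
\begin{equation}\label{W}
\partial_sW=\omega\cC W+(\theta M_0^i+M_1^i)\partial_iW+G_0W+{\cal R},
\end{equation}
where
\begin{equation*}
{\cal R}=[\partial_s,\cP]U+(\cP G-G_0\cP U)+\cP(\Gamma X)
+[\cP,\theta M_0^i\partial_i]U+[\cP,M_1^i\partial_i]X .
\end{equation*}

We claim that $\|{\cal R}\|_{L^2}\leq C\delta\cE$. The first two terms are
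at least quadratic in $U$, of which $\partial_sh$ is a component, and have
total order at most $k$. Hence (\ref{moser}) applies to them. The third is
bounded by $C(\delta+\Omega c\|X\|_{L^\infty})\cE$, by (\ref{coeff}).

In the two commutators, the terms with $k+1$ derivatives on $U$ or $X$
cancel, because the principal symbol is scalar. Terms with $k+1$ derivatives
on a coefficient $h$ do remain. Since $\theta\nabla h$ is a component of
$U$, they are bounded by $C\cE\|U\|_{L^\infty}$ and
$C(\omega/\theta)\cE\|X\|_{L^\infty}$ respectively, where $\omega/\theta=c$.
Every other term has total order at most $k+1$, with at most $k$ derivatives
on each factor. If the order is $k+1$, at least two factors are
differentiated, and we apply (\ref{moser}) to their first derivatives with
$m=k-1$. Each such term is thus bounded by the $H^k$ norm of one factor
times the $C^1$ norms of the others. For $M_0$ this gives $C\delta\cE$,
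since every term contains $h-1$ or a derivative of $M_0$. For $M_1$ it gives
$C(\delta+\Omega c\|X\|_{C^1})\cE$. The claim now follows from (\ref{low}).

We take the product of (\ref{W}) with $AW$. The large term
$\omega\langle W,A_0\cC W\rangle$ vanishes. The remaining first order
operator is $\omega A_1\cC+A(\theta M_0^i+M_1^i)\partial_i$. Its principal
coefficients are symmetric, being the difference of those of the symmetrized
system and those of $\omega A_0\cC$. Their gradients, the zeroth order part
of the operator, $A-1$ and $\partial_sA$ are all bounded by $C\delta$, by
(\ref{low})--(\ref{dt}). Integration by parts gives, for small $\delta$,
\begin{equation}\label{high}
\frac{d}{ds}\langle W,AW\rangle\leq2C_*\langle W,AW\rangle,\qquad
\cE(s)\leq C\delta_0e^{C_*s}.
\end{equation}

\medskip\noindent{\it The low norms.}
Since $\gamma=-d\eta^2+h+O(Z)$, we have $|\partial_s\chi|\leq C\delta$.
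Eq.~(\ref{maxwell}) then gives
\begin{equation}\label{fdecay}
\|f\|_{L^2}\leq C\delta\lambda e^{C\delta s}\leq C\delta e^{-(\alpha+\iota)s}.
\end{equation}
For the other variables we use the $3+1$ form of the field equations. The
derivative along the unit normal of $g$ is
$\partial_\perp=e^{-\ell}H(\sigma)(\partial_s-\theta\,{\rm Lie}_\beta)$. We
define $y$, $z$ and the trace-free tensor $\Sigma$ by
\begin{equation}
\partial_\perp\sigma=H(\sigma)(1+y),\qquad
K^i{}_j=H(\sigma)\bigl[(1+z)\delta^i_j+\Sigma^i{}_j\bigr],
\end{equation}
where $K^i{}_j$ is the extrinsic curvature, with trace $K$. Equivalently,
\begin{equation}\label{kin}
1+p-\beta\cdot v=e^\ell(1+y),\qquad
1+\tfrac12h^{-1}(\partial_s-\theta\,{\rm Lie}_\beta)h=e^\ell(1+z+\Sigma).
\end{equation}
It follows that $\psi,\ell,y,z,\Sigma$ are at most
$C\delta e^{-(\alpha-\iota)s}$ in $H^5$.

We write $\approx$ for equality up to terms bounded by
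$C\delta e^{-(\alpha+\iota)s}$ in $H^3$. By (\ref{alpha}), this allows us to
drop four kinds of terms:
\begin{enumerate}
\item[(a)] products of two of the variables $\psi,\ell,y,z,\Sigma$;
\item[(b)] the spatial curvature and the terms with two spatial derivatives
of $N,\psi,h$, which after division by $H^2$ are at most $C\delta\theta^2$;
\item[(c)] the shift terms, which are at most $C\theta\|\beta\|_{H^5}$;
\item[(d)] the electromagnetic sources in (\ref{einstein}) and in the first
of eqs.~(\ref{matter}), which are at most $C\Omega\|X\|_{H^5}^2$ by
(\ref{dt}).
\end{enumerate}
The Hamiltonian constraint, the trace-free evolution equation and the scalar
field equation become, with $H,\epsilon,V$ evaluated at $\sigma$,
\begin{gather*}
H^{-2}\bigl[\tfrac13K^2-\epsilon(\partial_\perp\sigma)^2-V\bigr]\approx0,
\qquad H^{-2}(\partial_\perp+K)(H\Sigma)\approx0,\\
H^{-2}\Bigl[\partial_\perp^2\sigma+K\partial_\perp\sigma
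+\frac{\epsilon'}{2\epsilon}(\partial_\perp\sigma)^2
+\frac{V'}{2\epsilon}\Bigr]\approx0 .
\end{gather*}
The first gives $3z\approx\epsilon y$. Since
$V'/2\epsilon=-H^2(3-\epsilon+\epsilon'/2\epsilon)$, the third gives
$\partial_sy\approx(2\epsilon-\epsilon'/\epsilon)y-3(y+z)$. Therefore
\begin{equation}\label{ode1}
\partial_sy\approx-(3-\epsilon+\epsilon'/\epsilon)y,\qquad
\partial_s\Sigma\approx-(3-\epsilon)\Sigma .
\end{equation}
From (\ref{kin}) and the definition of $\ell$ we obtain $p\approx\ell+y$ and
\begin{equation}\label{logs}
\partial_s\ln\sqrt h\approx3\ell+\epsilon y,\qquad
\partial_s\ln N\approx\partial_s\ell+\epsilon'\psi+\epsilon(\ell+y).
\end{equation}
Since $\mathfrak g^{00}=-\sqrt h/N$, the first gauge condition reads
$\partial_s\ln(\sqrt h/N)\approx\zeta$. Our choice of $\zeta$ then gives
\begin{equation}\label{ode2}
\partial_s\psi\approx\ell+y,\qquad \partial_s\ell\approx-7\ell-12\psi .
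\end{equation}

The linear system (\ref{ode1}), (\ref{ode2}) is block triangular. Its
limiting decay rates are $2+n_*-\kappa$, $2+n_*$, $3$ and $4$, and all of
them exceed $2n_*>\alpha+\iota$. By Duhamel's formula, $y,\Sigma,\psi,\ell$
are at most $C\delta e^{-(\alpha+\iota)s}$ in $L^2$. The same bound follows
for $N-1$, $p$, $\partial_sh$ and $\partial_sN$ from the relations above,
and for $v$ from $v=\theta\nabla\psi$. The second gauge condition is
\begin{equation}
(\partial_s+2)\bigl(\sqrt h\,\beta^i/N\bigr)
=-\theta\,\partial_j\mathfrak g^{ij}.
\end{equation}
Its right side is at most $C\delta\theta$ in $L^2$, so
$\|(\beta,\partial_s\beta)\|_{L^2}\leq C\delta e^{-(\alpha/2+\iota)s}$.

Together with (\ref{fdecay}), we have recovered both $L^2$ bounds of
(\ref{boot}) with an additional factor $Ce^{-\iota s}$. This factor is less
than $1/2$ for $s\geq s_1$, where $s_1$ is independent of $\delta$ and $T$.
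If $\delta_0/\delta$ is small enough, (\ref{high}) improves the $L^2$ bounds
by $1/2$ for $s\leq s_1$, and the $H^k$ bound by $1/2$ for all $s$. By
continuity and the continuation criterion, the solution exists and satisfies
(\ref{boot}) for all $s\geq0$. The metric $h$ converges to a limit, which
need not be flat.

\medskip\noindent{\it Acceleration and completeness.}
The local deceleration parameter is $q=-1-3\partial_\perp K/K^2$. The
Raychaudhuri equation,
\begin{equation*}
H^{-2}\bigl[\partial_\perp K+K^i{}_jK^j{}_i
+2\epsilon(\sigma)(\partial_\perp\sigma)^2-V(\sigma)\bigr]\approx0,
\end{equation*}
gives $|q+1-\epsilon|\leq C\delta e^{-(\alpha-\iota)s}$. Hence $q<0$
everywhere and $q\to-n_*$. Let $P$ be the energy of a causal geodesic of $g$
as measured by the normal observers. Since $K_{ij}$ is positive definite,
the geodesic equation gives $d\ln P/ds\leq C\theta|\nabla N|$, which is
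integrable. Thus $P$ is bounded, and the affine length $\int N\,ds/(HP)$ is
infinite. By (\ref{gamma}), $s$ is a time function for both metrics. This
proves (i).

\medskip\noindent{\it Horizons.}
We use $(\sigma,x)$ as coordinates. Since
$\theta\,ds=(\theta\,d\sigma-v\cdot dx)/(1+p)$, we have, in the sense of
quadratic forms,
\begin{equation}\label{cone}
\bigl|e^{-2s}\hat g+\omega(\sigma)^2d\sigma^2-dx^2\bigr|
\leq C\delta\,\bigl(\omega(\sigma)^2d\sigma^2+dx^2\bigr).
\end{equation}
The same holds for $g$ with $\theta$ in place of $\omega$. As
$\int\theta\,d\sigma<\infty$, an observer stays in a bounded region of $x$
while $\sigma\to\infty$. Curves with $|dx/d\sigma|\leq\omega/2$ are
$\hat g$-timelike. If $I=\infty$, such a curve leads from any event to the
observer. Conversely, $\hat g$-causal curves satisfy
$|dx/d\sigma|\leq2\omega$. If $I<\infty$, they cover a bounded distance, and
sufficiently remote events are never seen. This proves (ii).

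When $F=0$, the solution does not depend on the function $c$, and we may
construct it with $c=1$. The derivation of (\ref{cone}) uses only the
smallness of $u,\psi,p,v$, and is valid for any $c\geq1$. It shows that
$\sigma$ is a time function for both metrics. The unit normal of its level
sets differs from that of the $s$-slices by a regular multiple of $v$. The
Raychaudhuri equation therefore gives the same limit and sign for $q$, since
the additional terms contain $v$ or its $D$-derivatives of order at most
two, and these decay by (\ref{kin})--(\ref{ode2}). This gives the last
sentence of the theorem.

As a first example, take quintessence with constant $w$ between $-1$ and
$-1/3$, and $c=\bar ca^n$ at late times. Then $\epsilon=\frac32(1+w)$, the
potential is exponential, and $n_*=-(1+3w)/2$. For $w=-\frac23$, the horizon
is stably removed for all $\frac12\leq n<\frac34$. The lower end is the
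threshold of ref.~\cite{Moffat01}, and the still slower law
$c\propto a^{1/2}/\ln a$ is covered as well.

As a second example, take $\epsilon\propto e^{-\kappa\sigma}$ with
$0<\kappa<1$. Then $\phi$ rolls to the minimum at $\phi=0$ of
\begin{equation}
V=\Lambda\Bigl(1-\frac{\kappa^2\phi^2}{24}\Bigr)e^{\kappa\phi^2/4},
\end{equation}
and $g$ is asymptotically $dS$ with cosmological constant $\Lambda$. For
$c=\bar ca^n$, the horizon is stably removed when $1\leq n<(6-\kappa)/5$.

\section{\bf Asymptotic Photon States}

We now prove (iii), using a Morawetz estimate~\cite{Morawetz} and the
methods of Kato and Cook from scattering theory~\cite{Reed}. Since
$I=\infty$, we have $\eta\to\infty$ and $n_*\leq n<3n_*/2$. It follows that
$\tilde n<n/3$, and so $\eta\leq Ce^{ns/3}$.

We first show that the frozen inhomogeneities have short range. On a bounded
time interval, (\ref{system}) is a symmetric system with the principal part
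of the background and a source bounded by a multiple of $|U|$. The
background speeds are $0$, $\theta$ and $\omega$, so $U=0$ for
$|x|>r_0+\eta$. On the support of $U$ we therefore have
$e^{-ns}\leq C\jx^{-3}$, where $\jx=(1+|x|^2)^{1/2}$ and $C$ now depends on
$r_0$. By (\ref{alpha}) and the interpolated form of (\ref{boot}), the
quantities $N-1$, $\beta/c$, $\psi$, $p$, $cv=\omega\nabla\psi$ and
$\partial_sh$ are at most $C\delta e^{-ns}$ in $C^1$. We integrate
$\partial_sh$ from the time at which the perturbation reaches $x$, and
obtain from (\ref{gamma}) the first of the bounds
\begin{equation}\label{short}
|\chi|+|\nabla\chi|\leq C\delta\jx^{-3},\qquad
\int_0^\infty\|\partial_s\chi\|_{C^1}\,ds<\infty .
\end{equation}
For the second, note that $\partial_s\chi$ is controlled in $H^3$ by $Z$,
$\partial_su$, $\omega\nabla p$ and $\partial_sp$. The first three decay
exponentially by (\ref{boot}) and (\ref{low}). So does $\partial_sp$, by
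(\ref{kin}), (\ref{ode1}) and (\ref{ode2}).

Let $\Psi$ be any divergence-free $H^1$ solution of (\ref{maxwell}) with
this $\chi$. The field of the nonlinear solution is one of them. By
(\ref{maxwell}) and (\ref{short}), the propagator ${\cal U}(\eta)$ and its
inverse are uniformly bounded on $L^2$. The derivative
$\dot\Psi=\partial_\eta\Psi$ obeys the same equation with the source
$\cC_0(\dot\chi\Psi)$. As $\|\cC_0\Psi\|_{L^2}=\|\nabla\Psi\|_{L^2}$, the
sum of the energies of $\Psi$ and $\dot\Psi$ is equivalent to
$\|\Psi\|_{H^1}^2$. Its logarithmic $s$-derivative is at most
$C\|\partial_s\chi\|_{C^1}$, so $\Psi$ is uniformly bounded in $H^1$.

From (\ref{maxwell}) we obtain the momentum balance
\begin{gather}
\partial_\eta({\bf D}\times{\bf B})_i+\partial_jT_{ij}
=-\tfrac12\Psi\cdot(\partial_i\chi)\Psi,\\
T_{ij}=\tfrac12\,\Psi\cdot(1+\chi)\Psi\,\delta_{ij}
-{\bf E}_i{\bf D}_j-{\bf H}_i{\bf B}_j .\nonumber
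\end{gather}
For $\chi=0$ we have $T_{ii}=\frac12|\Psi|^2$ and
$x_ix_jT_{ij}\leq\frac12|x|^2|\Psi|^2$, and therefore
$T_{ij}\partial_j(x_i/\jx)\geq\frac12\jx^{-3}|\Psi|^2$. With (\ref{short})
this gives
\begin{equation*}
\frac{d}{d\eta}\int\frac{x}{\jx}\cdot({\bf D}\times{\bf B})\,d^3x\geq
\Bigl(\frac12-C\delta\Bigr)\int\jx^{-3}|\Psi|^2d^3x .
\end{equation*}
The integral on the left is bounded by the energy. For small $\delta$ we
conclude that
\begin{equation}\label{mor}
\int_0^\infty\!\!\int\jx^{-3}|\Psi|^2d^3x\,d\eta\leq C\|\Psi(0)\|_{L^2}^2 .
\end{equation}
The same estimate holds for free fields.

Put $\tilde\Psi(\eta)=e^{-\eta\cC_0}\Psi(\eta)$. For a divergence-free
$\Xi\in H^1$ we have
$\partial_\eta\langle\tilde\Psi,\Xi\rangle
=-\langle\chi\Psi,e^{\eta\cC_0}\cC_0\Xi\rangle$. The Cauchy-Schwarz
inequality and (\ref{mor}) for the free field give
\begin{equation}
|\langle\tilde\Psi(\eta_2)-\tilde\Psi(\eta_1),\Xi\rangle|\leq
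C\|\Xi\|_{H^1}
\Bigl(\int_{\eta_1}^{\eta_2}\!\!\int\jx^{-3}|\Psi|^2d^3x\,d\eta\Bigr)^{1/2}.
\end{equation}
We choose $\Xi=\tilde\Psi(\eta_2)-\tilde\Psi(\eta_1)$, which is uniformly
bounded in $H^1$. By (\ref{mor}), $\tilde\Psi$ is then Cauchy in $L^2$.
Hence there is a $\Psi_{\rm out}$ such that
\begin{equation}\label{out}
\|\Psi(\eta)-e^{\eta\cC_0}\Psi_{\rm out}\|_{L^2}\to0 .
\end{equation}
By density, the operators $\cM_\eta=e^{-\eta\cC_0}{\cal U}(\eta)$ converge
strongly to a bounded operator $\cM$ on all divergence-free $L^2$ fields.

To invert $\cM$, let $\Xi$ be smooth, divergence-free and compactly
supported. By Huygens' principle, $e^{\eta\cC_0}\Xi$ vanishes for
$|x|<\eta-{\rm const}$. By (\ref{short}),
\begin{equation*}
\|\partial_\eta\cM_\eta^{-1}\Xi\|_{L^2}
=\|{\cal U}(\eta)^{-1}\cC_0\,\chi\,e^{\eta\cC_0}\Xi\|_{L^2}
\leq C_\Xi(1+\eta)^{-3}.
\end{equation*}
Such $\Xi$ are dense, so the uniformly bounded operators $\cM_\eta^{-1}$
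also converge strongly. Their limit is the inverse of $\cM$.

The canonical bracket is independent of the metric:
\begin{equation}\label{bracket}
\{\langle\Psi,\Xi\rangle,\langle\Psi,\Xi'\rangle\}
=\langle\Xi,\cC_0\Xi'\rangle .
\end{equation}
Both evolutions are generated by $\cC_0$ times a symmetric operator, so they
preserve it, that is, $\cC_0\cM_\eta^T=\cM_\eta^{-1}\cC_0$ on $H^1$. Passing
to the weak limit, we get $\cC_0\cM^T=\cM^{-1}\cC_0$. Thus $\cM$ preserves
(\ref{bracket}), and the proof of the theorem is complete.

Consider finally any of these inhomogeneous spacetimes with $F=0$. The
photon field decouples from the other fluctuations at linear order, and may
be quantized by means of (\ref{bracket}). The operator field
$\Psi_{\rm out}=\cM\Psi(0)$ then has exactly the commutation relations of
the free Maxwell field in Minkowski spacetime. Since $\cM$ is invertible, it
generates the whole photon field algebra. This algebra is therefore
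represented on the ordinary Fock space of outgoing photons, labelled by
momentum and helicity.

\section{\bf Conclusions}

We have shown that a varying speed of light can remove the future horizon
for light as a consequence of covariant field equations, in a universe whose
clocks record eternal acceleration. The effect persists for all small
inhomogeneous perturbations, with the gravitational field of the radiation
included, and for an open range of the exponent $n$. For localized
perturbations, the radiation escapes from the frozen inhomogeneities and has
a complete set of free Minkowski out-fields. Only the late-time behavior of
$c$ matters, so $c$ may equal one up to any chosen epoch, and present bounds
on the speed of gravitational waves need not constrain the model.

The results have definite limits. Gravitons, the scalar field and massive
bodies propagate on $g$ and keep their horizon, although light can be sent
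from any event behind it. The coupling $B$ must be unbounded along the
trajectory, since $c^2=1+2\epsilon H^2B$, and we have not derived it from
string theory. We do not claim that $n_+$ is optimal. Some upper limit is to
be expected, because the ratio of the radiation pressure to the kinetic
energy of $\phi$ scales as $\lambda^2$, which grows for $n>2+2n_*-\kappa$.
We have not included charged matter or loop corrections, and we have not
shown that a given initial quantum state is a normalizable vector in the
outgoing Fock space. These steps remain to be taken before one has an
interacting quantum S-matrix.

\end{document}
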